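\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\arc}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The fractal pinwheel from a single Koch arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandt, Mekhontsev and Tetenov proved that their fractal pinwheel is a disk-like reptile with 11 edge neighbors and 69 point neighbors, and that its tilings have statistical circular symmetry. We give a short proof of the whole theorem. The boundary is built first, from four copies of one symmetric Koch arc, and a winding number identity identifies the tile. The number 69, previously obtained by computer, is read off from eleven short cyclic words.
\end{abstract}

\section{Reptiles with irrational rotations}
Let $g$ be an expanding similarity of the plane, and let $h_1,\dots,h_m$ be isometries. By Hutchinson's theorem \cite{H}, exactly one non-empty compact set $A$ satisfies
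\begin{equation}\label{rep}
g(A)=h_1(A)\cup\dots\cup h_m(A).
\end{equation}
It is a \emph{reptile} if the sets $h_k(A)$ have non-empty, pairwise disjoint interiors. Repeated inflation of a reptile leads to tilings of the plane.

For the pinwheel triangle of Conway and Radin \cite{R}, the tiles of these tilings appear in infinitely many orientations. Frank and Whittaker \cite{FW} derived from it a tiling with 13 fractal shapes. Bandt, Mekhontsev and Tetenov \cite{BMT} showed that one fractal shape is enough. As they report, their tile had been drawn before by Ventrella \cite{Ve}, as a plane-filling curve.

Their main theorem is restated as Theorem \ref{T} in Section 3. Their proof starts from the neighbor maps of \cite{BG}. A computer produces 955 candidates and reduces them to 80 neighbors and the identity. A second argument avoids the computer but does not count the point neighbors. It finds the edge neighbors by inspection of subdivisions and derives a closed curve from them. Three separate arguments then show that $A$ has no points outside the curve, that the short sides are mirror symmetric, and that $A$ fills the inside. We know of no other proof.

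Here we go from the curve to the neighbors. In Section 2 a short side is defined by a symmetric generator, so that its symmetry is automatic. One identity for winding numbers shows that the curve bounds $A$ and that the pieces do not overlap. After that there are no candidates to test. In Section 3 the edges come from a substitution on three letters, and the vertices from a substitution on five letters. Section 4 deals with the tilings.

No result of \cite{BMT} is assumed, but much is borrowed. The trapezoid $Z$, the symmetries of the sides, the equations \eqref{outer} and the names of the edge maps all appear there, and so does the remark that angles limit the number of point neighbors. Constructing a tile from its boundary is the method of Dekking \cite{D}, see also Kenyon \cite{K} and Vince \cite{Vi}. Our Koch arc is a zipper in the sense of \cite{ATK}. Lists of vertex stars are a standard tool for tilings \cite{GS}. The use of Weyl's criterion in Section 4 follows \cite{R2,MPS,F}.

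\section{Construction and geometry of the tile}
In complex notation, the \emph{fractal pinwheel} $A$ is the solution of \eqref{rep} for $g(z)=(2+i)\bar z$ and
\[
h_1(z)=z,\quad h_2(z)=1+i\bar z,\quad h_3(z)=2+i-i\bar z,\quad h_4(z)=1+\bar z,\quad h_5(z)=2-iz .
\]
Let $f_k=g^{-1}h_k$. With $p(z)=1+i-z$, $r(z)=1+i-iz$ and $s(z)=1+i\bar z$ we have
\begin{equation}\label{chain}
h_2=h_1s,\qquad h_3=h_2p,\qquad h_4=h_3r,\qquad h_5=h_4s .
\end{equation}
We shall need five points:
\[
O=0,\qquad V=1,\qquad W=1+i,\qquad L=\tfrac{3+4i}5,\qquad M=\tfrac{2+i}5=p(L).
\]
The images of $(O,V,W)$ under $h_1,\dots,h_5$, shown in Figure \ref{F1}, are
\begin{equation}\label{vertices}
(0,1,1+i),\quad (1,1+i,2+i),\quad (2+i,2,1),\quad (1,2,2-i),\quad (2,2-i,3-i).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.4,font=\small]
\filldraw[fill=black!10] (0,0)--(.4,-.2)--(.6,-.2)--(1,0)--cycle;
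\filldraw[fill=black!10] (1,1)--(.8,.6)--(.8,.4)--(1,0)--cycle;
\filldraw[fill=black!10] (0,0)--(.4,.2)--(.52,.36)--(.6,.8)--cycle;
\filldraw[fill=black!10] (.6,.8)--(.8,.8)--(.88,.84)--(1,1)--cycle;
\filldraw[fill=black!40] (0,0)--(.2,0)--(.28,-.04)--(.4,-.2)--cycle;
\filldraw[fill=black!40] (.4,-.2)--(.48,-.16)--(.52,-.16)--(.6,-.2)--cycle;
\filldraw[fill=black!40] (1,0)--(.8,0)--(.72,-.04)--(.6,-.2)--cycle;
\node[left] at (0,0) {$O$}; \node[right] at (1,0) {$V$};
\node[right] at (1,1) {$W$}; \node[above left] at (.6,.8) {$L$};
\node[right] at (.4,.17) {$M$};
\end{tikzpicture}\quad
\begin{tikzpicture}[scale=1.9,font=\scriptsize]
\draw[thick] (0,0)--(1,1)--(2,1)--(2,0)--(3,-1)--(2,-1)--(1,0)--cycle;
\draw (1,1)--(1,0)--(2,1) (1,0)--(2,0)--(2,-1);
\node at (.3,.11) {$O$}; \node at (.87,.13) {$V$}; \node at (.88,.68) {$W$};
\node at (1.11,.3) {$O$}; \node at (1.13,.87) {$V$}; \node at (1.68,.88) {$W$};
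\node at (1.89,.7) {$O$}; \node at (1.87,.13) {$V$}; \node at (1.32,.12) {$W$};
\node at (1.3,-.11) {$O$}; \node at (1.87,-.13) {$V$}; \node at (1.88,-.68) {$W$};
\node at (2.11,-.3) {$O$}; \node at (2.13,-.87) {$V$}; \node at (2.68,-.88) {$W$};
\node at (.64,.34) {\normalsize\bf 1}; \node at (1.34,.64) {\normalsize\bf 2};
\node at (1.66,.36) {\normalsize\bf 3}; \node at (1.64,-.34) {\normalsize\bf 4};
\node at (2.34,-.64) {\normalsize\bf 5};
\node[below] at (0,0) {$0$}; \node[right] at (2,1) {$2+i$};
\node[below] at (3,-1) {$3-i$};
\end{tikzpicture}
\caption{Left: the four trapezoids which carry the boundary of $A$. The lowest one is $Z$, with the sets $\varphi_j(Z)$ in dark gray. Right: the five pieces of $g(A)$, with every side replaced by its chord.}\label{F1}
\end{figure}

Let $Z$ be the trapezoid with vertices $0,\bar M,1-M,1$. On each of its three short sides we erect a similar trapezoid, pointing inwards. This is done by the maps
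\[
\varphi_1(z)=\bar M(1-z),\qquad \varphi_2(z)=1-M-z/5,\qquad \varphi_3(z)=1-Mz .
\]
Let $S$ be the non-empty compact set with $S=\varphi_1(S)\cup\varphi_2(S)\cup\varphi_3(S)$.

\begin{Proposition}[The Koch arc]\label{P1}\hfill\\
$S$ is a Jordan arc from $0$ to $1$ in $Z$. It is invariant under the reflection $\kappa(z)=1-\bar z$, and its Hausdorff dimension is $\delta=\log(1+\sqrt2)/\log\sqrt5$.
\end{Proposition}

{\it Proof. } Conjugation by $\kappa$ fixes $\varphi_2$ and exchanges $\varphi_1,\varphi_3$, so $\kappa(S)=S$. The vertices of $\varphi_1(Z)$ are $0,\frac15,\frac{7-i}{25},\frac{2-i}5$, and those of $\varphi_2(Z)$ are $\frac{2-i}5,\frac{12-4i}{25},\frac{13-4i}{25},\frac{3-i}5$. Thus the $\varphi_j(Z)$ lie in $Z$, in the three strips between the lines $\operatorname{Re}z=0,\frac25,\frac35,1$, and touch these lines only at the ends of their long bases. So they form a chain from $0$ to $1$: consecutive members share just one end of their bases, and other members are disjoint. By induction the same holds for the $3^n$ trapezoids of generation $n$. Their diameters tend to zero. Matching them in order with the triadic intervals gives a homeomorphism of the unit interval onto $S$.

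The interior of $Z$ contains its three disjoint images. Under this open set condition, the dimension is the exponent for which the powers of the ratios add up to 1, see \cite{H}. So $q=5^{-\delta/2}$ satisfies $2q+q^2=1$, and $q=\sqrt2-1$. \hfill$\Box$\medskip

Write $\arc uv=u+(v-u)S$. A similarity $\psi$ maps $\arc uv$ to $\arc{\psi(u)}{\psi(v)}$ if it preserves orientation. Otherwise, since $\kappa(S)=S$, it maps $\arc uv$ to $\arc{\psi(v)}{\psi(u)}$. The definition of $S$ says that
\begin{equation}\label{rule}
\arc uv=\arc{u'}u\cup\arc{v'}{u'}\cup\arc v{v'},\qquad u'=u+\bar M(v-u),\quad v'=v-M(v-u).
\end{equation}
We define three \emph{sides}
\[
x=\arc OV,\qquad y=\arc WV,\qquad d=\arc OL\cup\arc LW,
\]
and direct $x$ from $O$ to $V$, $y$ from $V$ to $W$, and $d$ from $O$ to $W$. A plus sign denotes concatenation of paths, and a minus sign reversal. An index $k$ denotes the image under $h_k$, and $OL$, $MW$ and so on denote directed subarcs of $d$.

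\begin{Proposition}[The three sides]\label{P2}\hfill
\begin{enumerate}
\item[a)] $J=x+y-d$ is a closed Jordan curve.
\item[b)] $p(d)=-d$. The points $O,M,L,W$ lie on $d$ in this order, and the four arcs $x,y,OL,MW$ are congruent.
\item[c)] The sides satisfy
\begin{gather}
g(x)=d_1+y_2,\qquad g(y)=x_3+d_5,\qquad g(d)=x_1+d_4+y_5,\label{outer}\\
x_2=y_1,\qquad d_3=-d_2,\qquad x_4=-y_3,\qquad x_5=y_4.\label{inner}
\end{gather}
The division points of $g(d)$ are $g(M)=1$ and $g(L)=2-i$.
\end{enumerate}
\end{Proposition}

{\it Proof. } a) The four copies of $S$ in $J$ lie in $Z$ and in the trapezoids with vertices
\[
\bigl(V,\tfrac{4+2i}5,\tfrac{4+3i}5,W\bigr),\qquad
\bigl(W,\tfrac{22+21i}{25},\tfrac{4+4i}5,L\bigr),\qquad
\bigl(L,\tfrac{13+9i}{25},M,O\bigr).
\]
These are separated by the real axis, the line $\operatorname{Re}z=\frac35$, and the line of slope $\frac32$ through $W$. They touch only at their common vertices $O,V,W,L$.

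b) We calculate with sets, since directions can be read from the endpoints. Let $E=\frac{13+9i}{25}$. By \eqref{rule}, $\arc OL=\arc MO\cup\arc EM\cup\arc LE$. The map $f_4(z)=M(1+z)$ sends $O,M,W$ to $M,E,L$, and $p(d)=\arc MO\cup\arc WM$. Hence
\begin{equation}\label{long}
d=\arc MO\cup f_4p(d)\cup\arc LW .
\end{equation}
Now $p$ exchanges the two outer arcs, and it commutes with $f_4$ because both fix $W/2$. So $p(d)$ solves the same equation as $d$. The right side of \eqref{long}, as a function of $d$, is a contraction in the Hausdorff metric. Therefore the two sets agree. Finally, $x$, $y$, $OL$ and $MW=\arc WM$ are copies of $S$ with chord length 1.

c) From \eqref{rule}, \eqref{long} and b) we get
\begin{align*}
g(x)&=\arc{2+i}0=\arc0L\cup\arc L{1+i}\cup\arc{1+i}{2+i}=d_1\cup y_2,\\
g(y)&=\arc{2+i}{3-i}=\arc2{2+i}\cup\arc{h_5(M)}2\cup\arc{3-i}{h_5(M)}=x_3\cup d_5,\\
g(d)&=\arc01\cup h_4(d)\cup\arc{3-i}{2-i}=x_1\cup d_4\cup y_5 .
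\end{align*}
Equations \eqref{inner} follow from \eqref{chain}, as $s(x)=y$, $p(d)=-d$ and $r(x)=-y$. \hfill$\Box$\medskip

By a \emph{disk} we mean a closed region of the sphere bounded by a Jordan curve. We use the following consequence of the Schoenflies theorem.
\begin{quote}
$(*)$ If two disks with disjoint interiors share a boundary arc, their union is a neighborhood of each inner point of the arc. So no third disk can contain such a point without overlapping one of them.
\end{quote}
Indeed, near the point we may take the first disk to be a half-plane. The second has the same boundary there, so it fills the other half.

\begin{Proposition}[The tile is a disk]\label{P3}\hfill
\begin{enumerate}
\item[a)] $A$ is the bounded disk with boundary $J$, and the $h_k(A)$ have disjoint interiors.
\item[b)] The seven arcs on the right in \eqref{outer} and the four arcs in \eqref{inner} meet only at common endpoints.
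\end{enumerate}
\end{Proposition}

{\it Proof. } Let $B$ be the bounded disk with boundary $J$. By \eqref{outer} and \eqref{inner}, we have the identity of 1-chains
\[
g(J)=-J_1+J_2+J_3+J_4-J_5 .
\]
Take winding numbers. Since $g,h_2,h_3,h_4$ reverse orientation while $h_1,h_5$ preserve it, all six terms get the same sign. So the indicator functions satisfy
\[
\mathbf 1_{g(B)}=\mathbf 1_{h_1(B)}+\dots+\mathbf 1_{h_5(B)}
\]
outside the nowhere dense union of the curves. Thus the $h_k(B)$ have disjoint interiors. Taking closures, we see that $B$ solves \eqref{rep}. Hence $B=A$.

For b), regard the closed exterior of $g(A)$ as a sixth disk. Each of the eleven arcs is shared by two of the six disks. If an inner point of one arc lay on another arc, then by $(*)$ both arcs would be sides of the same $h_k(A)$. This contradicts Proposition \ref{P2}\,a). \hfill$\Box$\medskip

So the incidences are those of the straight triangles \eqref{vertices}. Consecutive sets $h_k(A)$ meet exactly in one side, other pairs meet in at most one point, and each $h_k(A)$ meets each side of $g(A)$ in an arc, in a point, or not at all.

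\section{Edges, stars and neighbors}
For a word ${\bf u}=u_1\dots u_n$ over $\{1,\dots,5\}$ let $f_{\bf u}=f_{u_1}\cdots f_{u_n}$. The set $f_{\bf u}(A)$ is a \emph{piece} of level $n$, and the $f_{{\bf u}k}(A)$ are its \emph{children}. A piece inherits from $A$ the directed sides $x,y,d$ and the points $O,V,W,L,M$. If two different pieces $f_{\bf u}(A),f_{\bf v}(A)$ of the same level intersect, then $h=f_{\bf u}^{-1}f_{\bf v}$ is a \emph{neighbor map}. It gives a \emph{point neighbor} if $A\cap h(A)$ is one point, and an \emph{edge neighbor} if $A\cap h(A)$ is uncountable. In the second case the intersection of the pieces is an \emph{edge}, and the edges between descendants of one piece and descendants of the other are its \emph{subedges}. \emph{Finite type} means that there are only finitely many neighbor maps.

Besides $p,r,s$ we need
\[
a(z)=\bar Lz,\qquad b(z)=W-iL(z-W),\qquad t(z)=L\bar z-1 .
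\]
The maps $s,t$ are glide reflections. The maps $r,a,b$ are clockwise rotations about $V,O,W$, by $90^\circ$, $\alpha=\arg L$ and $\beta=90^\circ-\alpha$. As $L\in\mathbb Q(i)$ is not a Gaussian integer, it is not a root of unity. So $\alpha$ and $\beta$ are irrational multiples of a full turn.

\begin{Theorem}[Bandt, Mekhontsev and Tetenov \cite{BMT}]\label{T}\hfill
\begin{enumerate}
\item[a)] The neighbors of $A$ are the 11 edge neighbors $p,r^{\pm1},s^{\pm1},t^{\pm1},a^{\pm1},b^{\pm1}$ and exactly 69 point neighbors. $A$ is a reptile of finite type.
\item[b)] The edge neighbor maps $a$ and $b$ are irrational rotations. The self-similar tilings by $A$ form continuum many congruence classes. Each of these tilings has statistical circular symmetry, and none is a lattice tiling.
\item[c)] Let the first type of edge be given by the rational rotations $p,r^{\pm1}$, and the second by the glide reflections and irrational rotations. Every edge passes its type on to its subedges of all levels.
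\item[d)] $A$ is a topological disk. Its boundary is a Jordan curve of dimension $\delta=\log(1+\sqrt2)/\log\sqrt5$, equal to the union of $A\cap p(A)$, $A\cap r(A)$ and $A\cap r^{-1}(A)$.
\end{enumerate}
\end{Theorem}

{\it Proof of a), c) and d). } We determine first the edges, then the vertices, and then we count.\medskip

{\it Edges.} Table \ref{edges} lists six \emph{contacts}, that is, ways in which a directed arc of one piece can coincide with a directed arc of another piece of the same level. The map in the first row sends the arc in the third row to the arc in the second. It is the only isometry which does so, because an arc that is symmetric about its own chord is a segment. So the contact determines the neighbor map. Exchanging the two pieces inverts the map, and we keep the same name for the contact.

\begin{table}[ht]
\centering
\begin{tabular}{|l|cc|cccc|}\hline
contact&$p$&$r$&$s$&$a$&$b$&$t$\\ \hline
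arc of first piece&$d$&$y$&$y$&$x$&$MW$&$OM$\\
arc of second piece&$-d$&$-x$&$x$&$OL$&$y$&$LW$\\ \hline
contacts of children&$r,p,r$&$r,p$&$a,t,b$&$a,t,b$&$a,t,b$&$s$\\ \hline
\end{tabular}
\caption{The six contacts. The sides of the two pieces run in opposite directions for $p,r$, and in the same direction for the others.}\label{edges}
\end{table}

We verify the last row. No compact set is isometric to a proper subset of itself. Hence \emph{two congruent subarcs which start at the same end of an arc are equal}. Subdivide the common arc by \eqref{outer} from both sides, and apply this remark to the congruent arcs $x,y,OL,MW$ of the children.
\begin{itemize}
\item For $p$ we have $x+d+y$ against $-y-d-x$, which gives $r,p,r$.
\item For $r$ we have $x+d$ against $-y-d$, which gives $r,p$.
\item For each of $s,a,b$ we have $x+d$ against $d+y$. So $x$ is the part $OL$ of the opposite $d$, and $y$ is the part $MW$ of the other $d$. Between them, $OM$ lies against $LW$. This gives $a,t,b$.
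\item For $t$ we have $x$ against $y$, which gives $s$.
\end{itemize}

We claim that two different pieces of one level meet either in at most one point, or exactly in the arc of a contact. For children of one parent this follows from Proposition \ref{P3}. For children of different parents we may assume, by induction, that the parents meet exactly in the arc $C$ of a contact. Each child meets $C$ in a connected set, as noted after Proposition \ref{P3}. So if the children share more than one point, their intersection is a subarc of $C$, and it is one of those just listed.

The contacts $s,p,r$ occur at level 1, and $a,t,b$ at level 2. With inverses they give eleven different maps, and all other neighbors are point neighbors. The last row of Table \ref{edges} proves c). The first two columns show that $d,y,x$ are the intersections of $A$ with $p(A),r(A),r^{-1}(A)$. With Propositions \ref{P1} and \ref{P3}, this proves d) and the reptile property. It remains to count the point neighbors.\medskip

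{\it Stars.} A \emph{corner} is a piece together with one of its points $O,V,W,L,M$. Two boundary arcs leave this point. We call them \emph{arms}, identify arms that agree near the point, and order them as follows.
\[
\begin{array}{l|cccc}
\text{corner}&O&V&W&L\text{ or }M\\ \hline
\text{first arm}&x&x&d&\text{towards }W\\
\text{second arm}&d&y&y&\text{towards }O
\end{array}
\]
A \emph{fan} is a sequence of corners at one point in which the second arm of each is the first arm of the next. A \emph{star} is a cyclic fan formed by all pieces of one level that contain the point. We write fans as words, and stars as cyclic words. By \eqref{vertices} and \eqref{inner}, the fans at the seven vertices in $g(A)$ are
\[
\begin{array}{c|c|c|c|c|c|c}
g(O)&g(W)&g(V)&g(L)&g(M)&1+i\in g(x)&2\in g(y)\\ \hline
O_1&W_5&O_3W_2&W_4V_5&V_1O_2W_3O_4&W_1V_2&V_3V_4O_5
\end{array}
\]
Each of the first five fans leads from the second arm of the large corner to its first arm. So a star becomes a star of the next level by the rule
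\begin{equation}\label{subst}
\text{reverse the word, then replace}\quad V\to OW,\quad L\to WV,\quad M\to VOWO .
\end{equation}

Each of the last four fans leads from the incoming part of a side to its outgoing part. They produce new stars at the points where an edge is subdivided. By $(*)$, only children of the two pieces at that edge take part. In a contact $p$ two fans close up to $VOWO\,WV$, and in a contact $r$ to $VVO\,WV$. For $x+d$ against $d+y$, the division point of $x+d$ faces a corner $L$, which gives $VVO\,L$ or $VOWO\,L$. The division point of $d+y$ faces a corner $M$, which gives $WV\,M$. All five stars occur, since the contacts $p,r,s,a$ do. Applying \eqref{subst}, we get the cyclic words
\begin{equation}\label{stars}
\begin{array}{rcccl}
&&VVOWOW&\to&OOWOWWOW\\
&&VVVOW&\to&OOWOWOWW\\
VVOL&\to&VOOWOWW&\to&OOOWWWOW\\
VOWOL,\ VMW&\to&VOWOOWW&\to&OOWOOWWW
\end{array}
\end{equation}
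From then on, the rule only reverses the words in the last column.

This list, with the reversals of its last column, is complete in the following sense. At every level, an interior point of $A$ is an interior point of a piece, an inner point of an edge, or the center of a listed star. This follows by induction. The last two cases have just been subdivided. In the first case the point becomes an interior point of a child or an inner point of an edge \eqref{inner}, since all vertices \eqref{vertices} lie on the boundary of $g(A)$.

Fix a word $\bf w$ such that $f_{\bf w}(A)$ lies in the interior of $A$. As $f_{\bf wu}^{-1}f_{\bf wv}=f_{\bf u}^{-1}f_{\bf v}$, every neighbor map is realized in the interior of $A$. So by $(*)$ every point neighbor comes from two non-consecutive corners of a listed star. Conversely, two such pieces meet only at the center. Otherwise their edge would contain the beginning of an arm, and that arm also belongs to a third piece, contrary to $(*)$.\medskip

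{\it Angles.} Every arm begins with a copy of $S$, which lies in an acute sector at its endpoint. Take the smallest sector containing all limit directions of chords from this endpoint, and call its bisector the \emph{direction} of the arm. This notion is respected by similarities. The rotations $a^{-1},r,b^{-1}$ turn the first arms at $O,V,W$ across $A$ into the second arms. So these corners have the angles $\alpha$, $\alpha+\beta$ and $\beta$. The angles at $L$ and $M$ are the sums over their fans. Writing $(k,l)$ for $k\alpha+l\beta$, we get the weights
\[
O:(1,0),\qquad W:(0,1),\qquad V:(1,1),\qquad L:(1,2),\qquad M:(3,2).
\]
Each star has total weight $(4,4)$. All its corners turn in the same sense from first to second arm, because consecutive pieces lie on opposite sides of their common arm.

For non-consecutive corners $X,Y$ of a star, the \emph{gap} is the total weight $(k,l)$ of the letters strictly between them, read from $X$ to $Y$. The data $X,Y,(k,l)$ determine the neighbor map $h$. Indeed, $h(Y)=X$, the common sense of turning decides whether $h$ preserves orientation, and the gap fixes the direction of the image of the first arm at $Y$. Conversely, $h$ determines $X$ as the only point of $A\cap h(A)$, then $Y=h^{-1}(X)$, and then $k\alpha+l\beta$ modulo $360^\circ$. By irrationality this determines $k-l$, and $l$ modulo 4. Since $k+l<8$, it determines $(k,l)$. So we have to count the triples $X,Y,(k,l)$. For $X\ne Y$, inversion of $h$ shows that $X,Y$ and $Y,X$ contribute equally.\medskip

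\begin{table}[ht]
\centering
\begin{tabular}{|c|l|r|}\hline
$X,Y$&gaps&neighbors\\ \hline
$V,V$&$(1,1)$&$1$\\
$V,O$&$(1,0),\ (1,1),\ (2,1),\ (2,2)$&$2\cdot4$\\
$V,W$&$(1,0),\ (2,0),\ (2,1),\ (3,1)$&$2\cdot4$\\
$V,L$&$(1,0)$&$2\cdot1$\\
$L,O$&$(1,1)$&$2\cdot1$\\
$L,W$&$(2,1)$&$2\cdot1$\\ \hline
$O,O$&$0\le k\le2,\ 0\le l\le4$, except the four extreme points&$11$\\
$W,W$&$0\le k\le4,\ 0\le l\le2$, except the four extreme points&$11$\\
$O,W$&$0\le k\le3,\ 0\le l\le3$, except the four extreme points&$2\cdot12$\\ \hline
\end{tabular}
\caption{The $23+46=69$ point neighbors.}\label{points}
\end{table}

{\it The count.} The result is Table \ref{points}. Its upper part is read directly from the seven words in \eqref{stars} which contain $V$. The letter $M$ contributes nothing, since all letters of $VMW$ are consecutive.

In the lower part, the bounds on $k$ and $l$ come from the total weight $(4,4)$. Two extreme points of each rectangle belong to consecutive corners. The other two require a block $OOOO$ or $WWWW$, which no star contains. All remaining gaps occur. Writing $kl$ for $(k,l)$ and taking the four possible letters $X$ in turn, we find in the single star $OOOWWWOW$
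\[
\begin{array}{lllll}
O,O:&10,\,23;&13;&03,\,14;&01,\,11,\,21,\\
W,W:&01,\,12;&11;&10,\,41;&30,\,31,\,32,\\
O,W:&20,\,21,\,22;&10,\,11,\,12,\,23;&01,\,02,\,13;&31,\,32.
\end{array}
\]
The star $OOWOWOWW$ supplies the missing gaps $02,12,22$ for $O,O$ and $20,21,22$ for $W,W$. So there are exactly 69 point neighbors, and a) is proved. \hfill$\Box$

\section{The self-similar tilings}
A \emph{supertile} of order $n$ is an isometric image of $g^n(A)$, divided into the images of the $5^n$ tiles $g^nf_{\bf u}(A)$. A tiling of the plane is \emph{self-similar} if each finite set of its tiles is part of a supertile. This includes all tilings obtained by repeated inflation.

The tile has no symmetry. By the proof of Proposition \ref{P2}, its convex hull is the hexagon with vertices $O,\bar M,1-M,V,W,L$. A symmetry other than the identity preserves the unique shortest side, from $\bar M$ to $1-M$, and so equals $\kappa$. But $\kappa(W)=i$ lies outside the hexagon.

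Thus each tile is the image of $A$ under a unique map $\omega z+c$ or $\omega\bar z+c$ with $|\omega|=1$. The two forms define its \emph{handedness}, and $\omega$ is its \emph{orientation}. \emph{Statistical circular symmetry} means that the orientations of the tiles within $|z|\le R$ become uniformly distributed on the circle as $R\to\infty$. We prove this for each handedness separately.\medskip

{\it Proof of Theorem \ref{T}\,b). } We have seen that $a,b$ are irrational rotations. To construct tilings, extend a given supertile $\Sigma$ in two steps. Make it child 1 or child 3 of a supertile, and make the latter the interior piece $\bf w$ of a still larger one. Start with $A$ and repeat. The distance from $A$ to the boundary tends to infinity, so each sequence of choices gives a tiling of the plane. The side $y$ of $\Sigma$ becomes a contact $s$ for child 1, and a contact $r$ for child 3. By c), the edges between tiles along this side have different types in the two cases. So different sequences give different tilings. All of them contain the tile $A$, and a congruence class has only countably many members with this property. Hence there are continuum many classes.

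Now fix an integer $j\ne0$. In a supertile of order $n$, sum $\omega^j$ over the tiles of each handedness, and let $5^nc_n$ be the larger modulus of the two sums. This number does not depend on the position of the supertile. A supertile of order $n+2$ consists of 25 supertiles of order $n$. Two of them have a contact $a$, so they differ by a rotation through $\pm\alpha$, and their sums differ by the factor $L^{\pm j}\ne1$. Therefore
\[
c_{n+2}\le\frac{23+|1+L^j|}{25}\,c_n,\qquad\text{and so}\quad c_n\to0 .
\]
Take any self-similar tiling and fix $n\ge1$. The tiles meeting $|z|\le R$ are part of a supertile of order at least $n$. So all but $O(R)$ of them can be grouped into supertiles of order $n$ within $|z|\le R$. The number of tiles grows like $R^2$, and each handedness has at least $\frac25$ of the tiles in each group. Thus the mean of $\omega^j$ over either handedness has modulus at most $\frac52c_n+O(1/R)$. Since $n$ is arbitrary, the mean tends to zero for every $j\ne0$. This is Weyl's criterion for uniform distribution.

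Finally, a tiling which is invariant under a lattice of translations, or whose tiles are placed by a crystallographic group, has only finitely many orientations. So no self-similar tiling by $A$ is a lattice tiling. \hfill$\Box$

\end{document}
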